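\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title[Chaos and synchronization of RDS]{Chaos and synchronization of RDS: dimension-free bounds for singular SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

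\begin{abstract}
We prove that the sum of the positive Lyapunov exponents of the equation $\dd X=b(X)\,\dd t+\sigma\,\dd W$ is at most $\sigma^{-2}\int|b|^2\,\dd\mu$, where $\mu$ is the invariant measure. The drift may be singular, and neither its derivatives nor the dimension enter the bound. The constant is optimal up to a factor of two, and we find the optimal constant for incompressible planar drifts. If $b(x)=-\alpha x+c(x)$ with $c$ bounded and measurable, then the random attractor has Hausdorff dimension at most $9\|c\|_\infty^2/(2\alpha\sigma^2)$ in every ambient dimension, and it is a single point when this number is less than one. The order of this bound is optimal. Large noise also synchronizes the equation when $c$ only belongs to a localized $L_p$-space with $p>d$.

\medskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} 60H10, 60H50, 37H15, 37H30

\medskip
\noindent{\bf Keywords:} random dynamical system, singular drift, Lyapunov exponent, entropy, pullback attractor, Hausdorff dimension, synchronization by noise, differential forms
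\end{abstract}
\maketitle

\section{Introduction}
Non-degenerate noise makes a stochastic differential equation (SDE) well posed even when its drift is discontinuous and unbounded \cite{KR,XXZZ}, and the solutions then form a random dynamical system (RDS) \cite{LSV}. Ling and Scheutzow \cite{LS} studied these systems for large times. They proved that bounded sets expand at most linearly, gave conditions for the existence of an attractor, and named synchronization as a further goal. Here we ask how chaotic such a system can be, how large its attractor is, and when the attractor is a point. For smooth equations these questions are usually approached through bounds on the gradient of the drift, which in the singular case is not a function.

Our main object is the equation
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\sigma\,\dd W_t,\qquad X_0=x\in\R^d,
\end{equation}
where $d\ge2$, $\sigma>0$ is a number, $W$ is a standard Brownian motion and $b\in L_{p,\mathrm{loc}}$ for some $p>d$.

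We first bound the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. For an invariant probability measure $\mu$ we prove
\begin{equation}\label{intro}
\sum_{i=1}^d\lambda_i^+\le\frac1{\sigma^2}\int|b|^2\,\dd\mu .
\end{equation}
For smooth drifts on a torus, the left side is the Kolmogorov--Sinai entropy of the RDS \cite{LY}. The right side is twice the relative entropy per unit time of the law of $X$ with respect to that of the driftless process. To our knowledge \eqref{intro} is new even for smooth $b$. It has no deterministic analogue: without noise, replacing a periodic field $b(x)$ by $b(Nx)$ multiplies all exponents by $N$ and leaves the size of $b$ unchanged.

The known stability estimates for singular SDEs, for instance \cite{MNP,Rez,XXZZ,LS}, bound the growth of the derivative of the flow by Lebesgue norms of $b$, with constants depending on $d$. For deterministic Sobolev flows, exponents and entropy are bounded in terms of $\nabla b$ in \cite{BCJ}. A Fisher information identity which gives \emph{lower} bounds on $\lambda_1$ was found in \cite{BBP}.

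We then turn to attractors, for $b(x)=-Ax+c(x)$ with $A$ positive definite and $c$ singular. The classical dimension estimates \cite{DO,CF2,De} need a differentiable flow. They give dimension at most $k$ when the sum of the $k$ smallest eigenvalues of $A$ exceeds $k\,\mathrm{Lip}(c)$. We show that $k\,\mathrm{Lip}(c)$ can be replaced by $9\|c\|_\infty^2/(2\sigma^2)$, which does not grow with $k$ or $d$ and requires no regularity. The case $k=1$ gives synchronization. Synchronization by large noise was proved for differentiable drifts in \cite{FGS}. For a dissipative drift with a bounded measurable perturbation, synchronization was proved in dimension one in \cite{APR}.

Both results come from a weighted $L_2$ estimate for the growth of volumes of all dimensions at once (Theorem \ref{volume}). The idea of applying energy estimates to a closed parabolic system for moments of the derivative is due to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}; see also \cite{LZ}. We set up such a system for the second moments of all exterior powers, and estimate it with Cartan's formula and Witten's Laplacian \cite{Wi}. No constant then depends on the dimension or on the degree. An inequality of the same type for a single vector field underlies Childress' bound in dynamo theory, see \cite{KT}.

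\subsection*{Structure of the paper}
Section \ref{s2} contains the setting and the main results. In Section \ref{s3} we prove a covering theorem for random maps which need only be differentiable in the mean. The volume estimates are proved in Section \ref{s4}. They are applied to Lyapunov exponents in Section \ref{s5} and to attractors in Section \ref{s6}. Each of these two sections ends with examples showing optimality. Appendix \ref{app} constructs the derivative of the solution by smooth approximation.

\section{Notation and main results}\label{s2}
\subsection{Notation}
Throughout, $2\le d<p<\infty$ and $\kappa:=\sigma^2/2$. Closed balls are written $B_r(x)$, and $B_r:=B_r(0)$. The localized space $\tilde L_p$ has the norm $\sup_z\|f\|_{L_p(B_1(z))}$. Lebesgue measure on the torus $\T^d=(\R/2\pi\mathbb Z)^d$ is normalized to have mass one. We write $\mathcal H^s_\infty(S)$ for the infimum of $\sum r_i^s$ over all covers of $S$ by balls of radii $r_i$, and $\dim_H$ for Hausdorff dimension.

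A matrix $M$ has transpose $M^*$, operator norm $\|M\|$, Hilbert--Schmidt norm $|M|$ and singular values $\chi_1\ge\dots\ge\chi_d$. For $s=k-1+\vartheta$ with $k\in\{1,\dots,d\}$ and $\vartheta\in[0,1]$, put
\[
\pi_s(M):=\chi_1\cdots\chi_{k-1}\chi_k^{\vartheta},\qquad \Pi_s(M):=\max_{s\le r\le d}\pi_r(M).
\]
Both functions are submultiplicative. Since $\Pi_s=\max(\pi_s,\Pi_k)$, we have
\begin{equation}\label{interp}
\Pi_s\le\Pi_{k-1}^{1-\vartheta}\,\Pi_k^{\vartheta}.
\end{equation}
The letter $A$ denotes a symmetric positive definite matrix with eigenvalues $\alpha_1\le\dots\le\alpha_d$, and
\[
\tr_sA:=\alpha_1+\dots+\alpha_{k-1}+\vartheta\alpha_k .
\]

\subsection{Preliminaries}
Besides \eqref{sde} we consider
\begin{equation}\label{sdem}
\dd X_t=b(X_t)\,\dd t+\Sigma(X_t)\,\dd W_t,\qquad a:=\Sigma\Sigma^*.
\end{equation}
\begin{assumption}\label{ass}
One of the following holds.
\begin{itemize}
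\item[(A)] $\Sigma=\sigma I$ and $b\in L_{p,\mathrm{loc}}$.
\item[(M)] $b,\nabla\Sigma\in\tilde L_p$ and $K_1I\le a\le K_2I$ with constants $K_1,K_2>0$.
\end{itemize}
\end{assumption}
Condition (M) includes the setting of \cite{LS}. We use the following consequences of \cite[Theorem 1.1]{XXZZ}.

\begin{theorem}[\cite{XXZZ}]\label{known}
Suppose that {\rm(M)} holds, where the coefficients may depend on time if the bounds are uniform in time. Then \eqref{sdem} has a unique strong solution $X_t(x)$. For all $T,m\ge1$ and all $f$ with $\sup_t\|f(t,\cdot)\|_{\tilde L_p}<\infty$,
\[
\sup_x\E\exp\Big(\int_0^T|f(t,X_t(x))|^2\,\dd t\Big)<\infty,\qquad
\sup_{t\le T}\E|X_t(x)-X_t(y)|^m\le C|x-y|^m .
\]
\end{theorem}
The first bound is Krylov's estimate combined with Khasminskii's lemma. The second is the integrated form of the moment bound for the weak gradient. By localization, under (A) there is a unique solution up to an explosion time $\zeta(x)$. Expectations of functionals of the path on $[0,t]$ are taken over the event $\{t<\zeta(x)\}$. The next statement is proved in Appendix \ref{app}.

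\begin{proposition}\label{deriv}
Under Assumption \ref{ass} there are matrices $J_t(x)$, $t<\zeta(x)$, with positive determinant and continuous in probability in $x$, such that for all $v\in\R^d$
\[
J_t(x)v=\lim_{h\to0}h^{-1}\big(X_t(x+hv)-X_t(x)\big)\quad\text{in probability on }\{t<\zeta(x)\}.
\]
They satisfy $J_{s+t}(x,\omega)=J_t(X_s(x,\omega),\theta_s\omega)J_s(x,\omega)$ almost surely, where $\theta$ is the Wiener shift.
\end{proposition}

Let $\mu$ be an invariant probability measure. This means that the solution whose initial value has law $\mu$ and is independent of $W$ is global and stationary. We write $\E_\mu$ for the corresponding expectation and $J_t:=J_t(X_0)$. The transition kernels are equivalent to Lebesgue measure, by Girsanov's theorem and the positivity of the fundamental solution for H\"older continuous $a$. Hence $\mu$ has a density and the stationary solution is ergodic, also along integer times. If $\E_\mu\log^+\|J_1\|<\infty$, then the subadditive ergodic theorem gives the deterministic \emph{Lyapunov exponents}
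\[
\lambda_i:=\lim_{n\to\infty}\frac1n\log\chi_i(J_n)\in[-\infty,\infty)\quad\text{a.s.}
\]

An RDS generated by the equation is a version $\varphi_t(\omega,x)$ of $X_t(x)$ on two-sided Wiener space which is continuous in $(t,x)$ and satisfies $\varphi_{s+t}(\omega,\cdot)=\varphi_t(\theta_s\omega,\cdot)\circ\varphi_s(\omega,\cdot)$. Its \emph{(pullback) attractor} \cite{CF} is a nonempty random compact set $\cA$ such that $\varphi_t(\omega,\cA(\omega))=\cA(\theta_t\omega)$ almost surely for each $t$, and, almost surely,
\[
\lim_{t\to\infty}\sup_{x\in B_R}\operatorname{dist}\big(\varphi_t(\theta_{-t}\omega,x),\cA(\omega)\big)=0\quad\text{for all }R.
\]
It is unique if it exists. \emph{Synchronization} means that $\cA$ is almost surely a single point.

\subsection{Main results}
\begin{theorem}\label{main1}
Let $\mu$ be an invariant probability measure on $\R^d$, or on $\T^d$ if the coefficients are periodic.
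\begin{itemize}
\item[1.] If {\rm(A)} holds and $\int|b|^2\,\dd\mu<\infty$, then the Lyapunov exponents exist, are finite, and satisfy
\begin{equation}\label{entropy}
\sum_{i=1}^d\lambda_i^++\frac14\Big|\sum_{i=1}^d\lambda_i\Big|\le\frac1{\sigma^2}\int|b|^2\,\dd\mu .
\end{equation}
\item[2.] If {\rm(M)} holds, then the Lyapunov exponents exist and, with $C_d$ depending only on $d$,
\[
\sum_{i=1}^d\lambda_i^+\le\frac5{2K_1}\int|b|^2\,\dd\mu+C_d\frac{K_2}{K_1}\int|\nabla\Sigma|^2\,\dd\mu .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
If $b\in L_p(\T^2)$ is divergence free, then the top exponent of \eqref{sde} satisfies
\begin{equation}\label{plane}
\lambda_1\le\frac1{2\sigma^2}\int_{\T^2}|b|^2\,\dd x .
\end{equation}
The constant $\frac12$ is optimal, even among trigonometric polynomials.
\end{theorem}

By adding driftless coordinates we see that the best constant in front of $\sigma^{-2}\int|b|^2\dd\mu$ in \eqref{intro} lies in $[\frac12,1]$ for every $d\ge2$. We do not know whether it is always $\frac12$.

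For the results on attractors, let $c\in\tilde L_p$ and consider
\begin{equation}\label{sdea}
\dd X_t=\big(-AX_t+c(X_t)\big)\,\dd t+\sigma\,\dd W_t .
\end{equation}
We measure the size of $c$ by
\[
\Theta:=\lim_{t\to\infty}\frac1t\log\sup_x\E\exp\Big(\frac9{2\sigma^2}\int_0^t|c(X_r(x))|^2\,\dd r\Big).
\]
The limit exists by submultiplicativity and is finite by \eqref{apriori} below. Clearly $\Theta\le9\|c\|_\infty^2/(2\sigma^2)$.

\begin{theorem}\label{main3}
Equation \eqref{sdea} generates an RDS with a connected attractor $\cA$.
\begin{itemize}
\item[1.] If $s\in(0,d]$ and $\tr_sA>\Theta$, then $\dim_H\cA\le s$ almost surely. In particular,
\[
\dim_H\cA\le\frac{\Theta}{\alpha_1}\le\frac92\,\frac{\|c\|_\infty^2}{\alpha_1\sigma^2}.
\]
\item[2.] If $\Theta<\alpha_1$, then synchronization holds. Moreover, for every $\beta<(\alpha_1-\Theta)/2$ there is $C$ such that $\E|X_t(x)-X_t(y)|\le Ce^{-\beta t}|x-y|$ for all $x,y$ and $t\ge0$.
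\item[3.] For fixed $A$ and $c\in\tilde L_p$ we have $\Theta=O(\sigma^{-2})$ as $\sigma\to\infty$. Hence synchronization holds for all sufficiently large $\sigma$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main4}
For all $d\ge2$ and $\alpha,\sigma,M>0$ there is a smooth $c$ with $\|c\|_\infty\le M$ such that the attractor of \eqref{sdea} with $A=\alpha I$ satisfies
\[
\dim_H\cA\ge\Big\lfloor\min\Big(\frac d2,\frac{M^2}{16\,\alpha\sigma^2}\Big)\Big\rfloor\quad\text{a.s.}
\]
\end{theorem}

Thus, in every dimension $d\ge2$, all perturbations bounded by $M$ synchronize if $M^2/(\alpha\sigma^2)<2/9$, and some do not if $M^2/(\alpha\sigma^2)\ge16$. In the latter range the largest possible dimension of the attractor is comparable to $\min(d,M^2/(\alpha\sigma^2))$, with absolute constants.

\begin{example}
Let $A=\alpha I$ and $c(x)=\alpha x\min(1,M/(\alpha|x|))$. For $\sigma=0$ the attractor is the ball $B_{M/\alpha}$, which has dimension $d$ however small $M$ is. So the bounds in Theorem \ref{main3} are an effect of the noise.
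\end{example}

\begin{example}[Reaction--diffusion systems]
Consider $\partial_tu=\partial_y^2u+f(u)+\sigma\dot W$ on $(0,L)$ with Dirichlet conditions and space-time white noise, where $f:\R^m\to\R^m$ is bounded and Borel. Each spectral Galerkin approximation has the form \eqref{sdea} with $\|c\|_\infty^2\le L\|f\|_\infty^2$ and $\tr_sA\ge\pi^2s^3/(3m^2L^2)$. Hence, whatever the number of modes,
\[
\dim_H\cA\le1.2\,L\,\big(m\|f\|_\infty/\sigma\big)^{2/3}.
\]
\end{example}

\section{Dimension of sets under a flow}\label{s3}
We adapt the covering argument of Douady and Oesterl\'e \cite{DO}. The centers of each cover are independent of the next map. For this reason estimates in the mean at single points suffice.

\begin{theorem}\label{cover}
Let $\psi:\R^d\to\R^d$ be a random continuous map, $J$ a measurable random field of invertible matrices, and $q\in(0,1)$. Suppose that, for every $m\ge1$, the map $x\mapsto\psi(x)\in L_m(\Omega)$ is continuously differentiable with derivative $J$, and
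\[
\sup_x\E\big[\|J(x)\|^m+(|\psi(x)|-q|x|)_+^m\big]<\infty .
\]
Suppose also that $\sup_x\E\,\Pi_s(J(x))\le\frac18(2\sqrt d)^{-d}$ for some $s\in(0,d]$. Then, for independent copies $\psi_1,\psi_2,\dots$ of $\psi$,
\[
\lim_{n\to\infty}\E\,\mathcal H^s_\infty\big(\psi_n\circ\dots\circ\psi_1(B_n)\big)=0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. The image of one ball.} For $0<r\le1$ put
\[
\delta=\delta(x,r):=\sup_{|z|\le1}\big|r^{-1}(\psi(x+rz)-\psi(x))-J(x)z\big| .
\]
As a map into $L_m(\Omega)$, the field inside the absolute value is Lipschitz in $z$ with constant at most $\sup_{y\in B_r(x)}\|J(y)-J(x)\|_{L_m(\Omega)}$. By Kolmogorov's theorem with $m>d$, every moment of $\delta$ is bounded uniformly in $(x,r)$ and tends to $0$ as $r\to0$, locally uniformly in $x$.

Put $t_i:=\chi_i(J(x))+\delta$, $k:=\lceil s\rceil$ and $\tau:=\min(1,t_k)$. The set $\psi(B_r(x))$ lies in a box centered at $\psi(x)$ with sides $2rt_i$. Divide the $i$-th side into $\lceil\sqrt d\,t_i/\tau\rceil$ equal parts. This gives a cover, which can be chosen measurably, by $N$ balls $B_{r\tau}(x_j)$, where
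\[
N\tau^s\le(2\sqrt d)^d\,\tau^s\prod_{i=1}^d\max(1,t_i/\tau)\le(2\sqrt d)^d\,\Pi_s\big(\operatorname{diag}(t_1,\dots,t_d)\big)=:Z(x,r).
\]
For the second inequality, note that $\tau^s\prod_i\max(1,t_i/\tau)$ equals $\pi_s$ of the diagonal matrix if $t_k\le1$, and equals $\pi_l$ for some integer $l\ge k$ otherwise. The centers satisfy $|x_j|\le q|x|+\xi$ with $\xi:=(|\psi(x)|-q|x|)_++\sqrt d\,t_1$. All moments of $Z$ and $\xi$ are bounded uniformly in $(x,r)$. Since $\Pi_s$ is continuous and of polynomial growth, for each $R$ there is $r_0\in(0,1]$ such that
\begin{equation}\label{Zsmall}
\E Z(x,r)\le\tfrac14\qquad\text{for }|x|\le R,\ r\le r_0 .
\end{equation}

\emph{Step 2. A weight.} Let $M:=\sup_{x,r}\E Z$ and $q_1\in(q,1)$. Choose $m$ with $Mq_1^m\le\frac14$, and put $V(x):=1+(|x|/L)^m$. We have $(q|x|+\xi)^m\le q_1^m|x|^m+C\xi^m$. So for $L$ large enough,
\[
\E\sum_{j=1}^N\tau^sV(x_j)\le\E Z+\tfrac14(|x|/L)^m+CL^{-m}\E[Z\xi^m]\le\E Z+\tfrac14V(x).
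\]
Choose $R$ such that $V\ge4M$ outside $B_R$, and then $r_0$ as in \eqref{Zsmall}. For all $x$ and all $r\le r_0$ we obtain
\begin{equation}\label{half}
\E\sum_{j=1}^N(r\tau)^sV(x_j)\le\tfrac12r^sV(x).
\end{equation}

\emph{Step 3. Iteration.} Cover $B_n$ by balls of radius $r_0$ whose total weight $\sum r^sV(x)$ is at most $Cn^{d+m}$. Apply Step 1 to each ball with $\psi_1$, to each resulting ball with $\psi_2$, and so on. The radii never increase. By independence and \eqref{half}, the expected weight after $n$ steps is at most $C2^{-n}n^{d+m}$. As $V\ge1$, the claim follows.
\end{proof}

\section{Quantitative estimates for the growth of volumes}\label{s4}
For a matrix $M$ with positive determinant define
\[
\mathcal V(M):=\frac{\det\frac12(I+M^*M)}{\sqrt{\det M}}=\prod_{i=1}^d\frac{\chi_i^{3/2}+\chi_i^{-1/2}}2 .
\]
Let $\gamma_z$ be the Gaussian measure with mean $z$ and covariance $\kappa A^{-1}$. Below, $\E_x$ indicates that $X$ and $J$ start from the point $x$.

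\begin{theorem}\label{volume}
Let $t\ge0$ and let $f,g\ge0$ be continuous.
\begin{itemize}
\item[1.] Under {\rm(A)},
\begin{align}
\int g(x)\,\E_x\Big[\mathcal V(J_t)\,e^{-\frac2{\sigma^2}\int_0^t|b(X_r)|^2\dd r}f(X_t)\Big]\dd x&\le\|f\|_{L_2}\|g\|_{L_2},\label{vol1}\\
\int\E_x\big[\det J_t\,f(X_t)\big]\,\dd x&\le\|f\|_{L_1}.\label{vol0}
\end{align}
\item[2.] Under {\rm(A)}, with $c(x):=b(x)+Ax$, for all $k\in\{0,\dots,d\}$ and $z\in\R^d$,
\begin{equation}\label{vol2}
\Big\|\E_x\Big[\Pi_k(J_t)^2e^{-\frac9{2\sigma^2}\int_0^t|c(X_r)|^2\dd r}\Big]\Big\|_{L_2(\gamma_z(\dd x))}\le2^de^{-t\tr_kA}.
\end{equation}
\item[3.] Under {\rm(M)}, with $w:=5K_1^{-1}|b|^2+2C_dK_2K_1^{-1}|\nabla\Sigma|^2$ for a suitable $C_d$,
\begin{equation}\label{vol3}
\int g(x)\,\E_x\Big[\Pi_0(J_t)^2e^{-\int_0^tw(X_r)\dd r}f(X_t)\Big]\dd x\le2^d\|f\|_{L_2}\|g\|_{L_2}.
\end{equation}
\end{itemize}
For periodic coefficients, parts 1 and 3 also hold on $\T^d$.
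\end{theorem}

The constant $2/\sigma^2$ in \eqref{vol1} cannot be lowered, see Remark \ref{sharpweight}.

Let $\Lambda=\bigoplus_k\Lambda^k\R^d$ be the exterior algebra, a Euclidean space of dimension $2^d$. Write $\varepsilon_v$ for exterior multiplication by $v\in\R^d$ and $\iota_v$ for its adjoint, and $\varepsilon_i,\iota_i$ when $v$ is the $i$-th basis vector. Then $\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}$, and therefore
\begin{equation}\label{car}
|\varepsilon_v\eta|^2+|\iota_v\eta|^2=|v|^2|\eta|^2,\qquad\eta\in\Lambda .
\end{equation}
A matrix $M$ induces a map $\Lambda(M)$ on $\Lambda$, with $\tr\Lambda(M)=\det(I+M)$. Its restriction to $\Lambda^k\R^d$ has operator norm $\pi_k(M)$. The derivative of $\Lambda(\cdot)$ at the identity is
\[
\Gamma(M):=\sum_{i,j}M_{ij}\,\varepsilon_i\iota_j .
\]
On forms of degree at least $k$ we have $\Gamma(A)\ge\tr_kA$.

\begin{lemma}\label{form}
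Let $\rho=e^{-U}$, where $U$ is zero or a quadratic polynomial with positive definite Hessian $H$ (in the first case put $H=0$). Let $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ refer to $L_2(\rho\,\dd x)$. Let $c\in C_b^\infty(\R^d;\R^d)$ and $\eta\in C_b^\infty(\R^d;\Lambda)$, with $\eta$ in the Schwartz class if $U=0$. Then
\[
\big|\langle\eta,\,c\cdot\nabla\eta+\Gamma(\nabla c)\eta\rangle_\rho\big|\le\big\||c|\,\eta\big\|_\rho\Big(\|\nabla\eta\|_\rho^2+\langle\eta,\Gamma(H)\eta\rangle_\rho\Big)^{1/2}.
\]
For $U=0$ the same holds on $\T^d$.
\end{lemma}

\begin{proof}
The adjoint of $\partial_j$ is $\partial_j^*=-\partial_j+\partial_jU$, and $[\partial_i,\partial_j^*]=H_{ij}$. The exterior derivative $D=\sum_j\varepsilon_j\partial_j$ has adjoint $D^*=\sum_j\iota_j\partial_j^*$. The anticommutation relations give
\[
DD^*+D^*D=\sum_j\partial_j^*\partial_j+\Gamma(H),\qquad D\iota_c+\iota_cD=c\cdot\nabla+\Gamma(\nabla c)^* .
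\]
By the second identity, the quantity to be estimated equals
\[
\big|\langle D^*\eta,\iota_c\eta\rangle_\rho+\langle D\eta,\varepsilon_c\eta\rangle_\rho\big|
\le\big(\|D^*\eta\|_\rho^2+\|D\eta\|_\rho^2\big)^{1/2}\big(\|\iota_c\eta\|_\rho^2+\|\varepsilon_c\eta\|_\rho^2\big)^{1/2}.
\]
Now use the first identity and \eqref{car}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
In Steps 1 and 3 we assume $b,\Sigma\in C_b^\infty$ and $f\in C_c^\infty$. In Step 2 we assume $c\in C_b^\infty$. Given $w\in C_b^\infty$ and a smooth function $G_t$ with values in the symmetric operators on $\Lambda$, put
\[
G_s(x):=\E_x\Big[\Lambda(J_{t-s})^*\,G_t(X_{t-s})\,\Lambda(J_{t-s})\,e^{-\int_0^{t-s}w(X_r)\dd r}\Big],\qquad0\le s\le t .
\]
This function is smooth and symmetric. For the terminal values used below, it is in the Schwartz class in Steps 1 and 3, and it is bounded together with its spatial derivatives in Step 2. For additive noise $\dot J=\nabla b(X)J$, so the Feynman--Kac formula gives
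\begin{equation}\label{back}
\partial_sG+\kappa\Delta G+b\cdot\nabla G+\Gamma(\nabla b)^*G+G\,\Gamma(\nabla b)-wG=0 .
\end{equation}
We use the Hilbert--Schmidt inner product for operators. Since $G$ is symmetric, both terms containing $\Gamma$ have the same inner product with $G$ as $\Gamma(\nabla b)G$. Write
\[
\mathcal B_c:=\langle G,\,c\cdot\nabla G+\Gamma(\nabla c)G\rangle_\rho,\qquad\mathcal E:=\|\nabla G\|_\rho^2+\langle G,\Gamma(H)G\rangle_\rho .
\]
Lemma \ref{form}, applied to the columns of $G$, yields
\begin{equation}\label{B}
|\mathcal B_c|\le\big\||c|G\big\|_\rho\sqrt{\mathcal E}.
\end{equation}

\emph{Step 1. Part 1.} Take $\rho=1$, $G_t=f\,\mathrm{Id}$ and $w=\frac12\dv b+\kappa^{-1}|b|^2$. Integration by parts gives $\langle G,b\cdot\nabla G\rangle_\rho=-\frac12\int\dv b\,|G|^2$. Hence
\begin{align*}
\frac12\frac{\dd}{\dd s}\|G\|_\rho^2&=\kappa\mathcal E-2\mathcal B_b+\langle G,b\cdot\nabla G\rangle_\rho+\langle G,wG\rangle_\rho\\
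&=\kappa\mathcal E-2\mathcal B_b+\kappa^{-1}\big\||b|G\big\|_\rho^2\ \ge\ 0
\end{align*}
by \eqref{B}. It follows that $\|\tr G_0\|_{L_2}\le2^{d/2}\|G_0\|_\rho\le2^{d/2}\|G_t\|_\rho=2^d\|f\|_{L_2}$. We have $\tr\Lambda(J_t^*J_t)=\det(I+J_t^*J_t)$ and $\exp\int_0^t\dv b(X_r)\,\dd r=\det J_t$. So $2^{-d}\tr G_0(x)$ is exactly the expectation in \eqref{vol1}, and \eqref{vol1} follows. Inequality \eqref{vol0} is the change of variables formula for the diffeomorphism $X_t$.

\emph{Step 2. Part 2.} Let $G_t$ be the orthogonal projection onto the forms of degree at least $k$. Since $\Lambda(J)$ preserves degrees, the range of $G_s$ consists of such forms. Let $w=\frac9{4\kappa}|c|^2$ and let $\rho=\rho_s$ be the density of $\gamma_{e^{-sA}z}$. Then $H=A/\kappa$, and $\rho_s$ solves the Fokker--Planck equation of $\kappa\Delta-Ax\cdot\nabla$. Using \eqref{back} with $\nabla b=-A+\nabla c$, we get
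\begin{align*}
\frac12\frac{\dd}{\dd s}\|G_s\|_{\rho_s}^2
&=\kappa\|\nabla G\|_\rho^2+2\langle G,\Gamma(A)G\rangle_\rho-2\mathcal B_c+\langle G,c\cdot\nabla G\rangle_\rho+\langle G,wG\rangle_\rho\\
&\ge\langle G,\Gamma(A)G\rangle_\rho+\kappa\mathcal E-3\big\||c|G\big\|_\rho\sqrt{\mathcal E}+\tfrac9{4\kappa}\big\||c|G\big\|_\rho^2\\
&\ge\tr_kA\;\|G_s\|_{\rho_s}^2 .
\end{align*}
Thus $\|\tr G_0\|_{L_2(\gamma_z)}\le2^de^{-t\tr_kA}$. The expectation in \eqref{vol2} is at most $\tr G_0(x)$.

\emph{Step 3. Part 3.} Take $\rho=1$ and $G_t=f\,\mathrm{Id}$. By It\^o's formula, \eqref{back} holds with $\kappa\Delta G$ replaced by $\frac12\sum a_{ij}\partial_{ij}G+\mathcal RG$, where
\[
|\mathcal RG|\le C\big(\sqrt{K_2}\,|\nabla\Sigma||\nabla G|+|\nabla\Sigma|^2|G|\big)
\]
and $C$ depends only on $d$. Also $|\nabla a|\le C\sqrt{K_2}|\nabla\Sigma|$. Put $y_1:=\||b|G\|_\rho$ and $y_2:=\||\nabla\Sigma|G\|_\rho$. Integration by parts and \eqref{B} give
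\[
\frac12\frac{\dd}{\dd s}\|G\|_\rho^2\ge\frac{K_1}2\mathcal E-\big(3y_1+C\sqrt{K_2}\,y_2\big)\sqrt{\mathcal E}-Cy_2^2+\langle G,wG\rangle_\rho .
\]
Since $(3y+y')^2\le10(y^2+y'^2)$, the right side is nonnegative for the stated $w$ if $C_d$ is large. We conclude as in Step 1, using $\Pi_0(J)^2\le\det(I+J^*J)$.

\emph{Step 4. Singular coefficients.} Fix an open cube $Q$ centered at the origin. Repeated reflection in its faces extends $b|_Q$ and $\Sigma|_Q$ to periodic coefficients satisfying (M). Let $b_n,\Sigma_n$ be their mollifications. Since $\Sigma_n$ converges uniformly, its ellipticity constants can be taken to converge to $K_1,K_2$.

For $b_n,\Sigma_n$, all four inequalities hold with the expectation restricted to paths which stay in $Q$ up to time $t$. For \eqref{vol2} this follows by applying Step 2 to a field in $C_c^\infty$ which equals $b_n+Ax$ on $Q$. By Proposition \ref{approx}, the nonnegative integrands converge in probability for each $x$. Staying in $Q$ is an open condition on the path. So Fatou's lemma gives the restricted inequalities for $b,\Sigma$. Now let $Q\uparrow\R^d$, and approximate a general $f$ by functions in $C_c^\infty$. On $\T^d$ the proof is the same, without the cube.
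\end{proof}

\section{Upper bounds for the Lyapunov exponents}\label{s5}
\subsection{The inequality in all dimensions}
\begin{proof}[Proof of Theorem \ref{main1}]
We work on $\R^d$. On $\T^d$ one uses the periodizations of the kernels below. Let $\varrho$ be the density of $\mu$, and let $h$ be the convolution of $\varrho$ with the probability density proportional to $e^{-|x|}$. Then $h>0$ and $\log h$ is $1$-Lipschitz. For part 1 put
\[
Y_t:=\mathcal V(J_t)\exp\Big(-\frac2{\sigma^2}\int_0^t|b(X_r)|^2\dd r\Big).
\]
Apply \eqref{vol1} with $f=g=\sqrt h$ and \eqref{vol0} with $f=h$. This gives
\begin{equation}\label{tight}
\E_\mu\Big[Y_t\,\frac{\sqrt{h(X_0)h(X_t)}}{\varrho(X_0)}\Big]\le1,\qquad\E_\mu\Big[\det J_t\,\frac{h(X_t)}{\varrho(X_0)}\Big]\le1 .
\end{equation}

\emph{Step 1. Integrability.} The relative entropy of the law of $X|_{[0,1]}$ with respect to that of $X_0+\sigma W$ is at most $\frac1{2\sigma^2}\int|b|^2\dd\mu$, see \cite[Proposition 1]{Le}. The same is therefore true of the laws at time $1$. The density of $X_1$ is $\varrho$, and that of $X_0+\sigma W_1$ is at most $Ch$. Hence $\int\varrho\log^+(\varrho/h)\,\dd x<\infty$. By \eqref{tight},
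\[
\E_\mu\log^+Y_1\le1+\int\varrho\log^+\frac\varrho h\,\dd x+\frac12\E_\mu|X_1-X_0|<\infty .
\]
Since $\mathcal V(M)\ge2^{-d}\|M\|^{3/2}$, we get $\E_\mu\log^+\|J_1\|<\infty$. So the exponents exist.

\emph{Step 2. The inequality.} By \eqref{tight} and stationarity, the sequences $Y_n$ and $\det J_n$ are bounded in probability. Their almost sure exponential growth rates are therefore at most zero. By the ergodic theorem this means
\[
\sum_i\max\big(\tfrac32\lambda_i,-\tfrac12\lambda_i\big)\le\frac2{\sigma^2}\int|b|^2\dd\mu,\qquad\sum_i\lambda_i\le0 .
\]
In particular all $\lambda_i$ are finite. As $\max(\frac32\lambda,-\frac12\lambda)=2\lambda^+-\frac12\lambda$, this proves \eqref{entropy}.

For part 2, Theorem \ref{known} and Fatou's lemma give $\sup_x\E\|J_1(x)\|<\infty$, so the exponents exist. By \eqref{vol3} with $f=g=\sqrt h$, the sequence $\Pi_0(J_n)^2\exp(-\int_0^nw(X_r)\dd r)$ is bounded in probability. Since $\frac1n\log\Pi_0(J_n)\to\sum_i\lambda_i^+$, we obtain $2\sum_i\lambda_i^+\le\int w\,\dd\mu$.
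\end{proof}

\subsection{Incompressible drifts in the plane}
Inequality \eqref{plane} follows from the next proposition by dividing by $t$ and applying Fatou's lemma. The function of the matrix on its left side is the one in the Herman--Avila--Bochi formula \cite{AB}.

\begin{proposition}\label{planar}
If $b\in L_p(\T^2)$ is divergence free, then for all $t\ge0$
\[
\ell(t):=\int_{\T^2}\E\log\frac{\|J_t(x)\|+\|J_t(x)\|^{-1}}2\,\dd x\le\frac t{2\sigma^2}\|b\|_{L_2}^2 .
\]
\end{proposition}

\begin{proof}
The integrand is nonnegative. By mollification, Proposition \ref{approx} and Fatou's lemma, we may assume that $b$ is smooth. Identify $\R^2$ with $\mathbb C$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. As $\dv b=0$,
\[
(\nabla b)v=i\nu v+\beta\bar v,\qquad\text{where }\nu:=-i\partial b\text{ is real and }\beta:=\bar\partial b .
\]
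Let $X_0\in\T^2$ and the unit vector $v_0$ be uniformly distributed, independent of each other and of $W$. Put $v_t:=J_tv_0$. A matrix $M$ of determinant one acts as $v\mapsto c_1v+c_2\bar v$ with $|c_2|<|c_1|=(\|M\|+\|M\|^{-1})/2$. The mean of $\log|Mv|$ over the unit circle is then $\log|c_1|$. Hence $\ell(t)=\E\log|v_t|$. For $z_t:=v_t/\bar v_t$ we compute
\[
\frac{\dd}{\dd t}\log|v_t|=\re(\beta\bar z_t),\qquad\dot z_t=\beta+2i\nu z_t-\bar\beta z_t^2,
\]
with $\beta$ and $\nu$ evaluated at $X_t$.

The point $X_t$ is uniformly distributed and $(X_t,z_t)$ has a smooth density. So the functions $m_j(t,x):=\E[z_t^j\mid X_t=x]$ are smooth and, together with their derivatives, decay rapidly in $j$. We have $m_0=1$, and for $j\ge1$,
\[
\partial_tm_j=\kappa\Delta m_j-b\cdot\nabla m_j+j\big(\beta m_{j-1}+2i\nu m_j-\bar\beta m_{j+1}\big),\qquad m_j(0,\cdot)=0 .
\]
Multiply by $\bar m_j/j$, integrate, take real parts and sum over $j\ge1$. The terms with $b\cdot\nabla$ and with $\nu$ vanish. The terms with $\beta$ telescope to $\re\int\beta\bar m_1\,\dd x$, which is $\ell'(t)$. We obtain the identity
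\begin{equation}\label{identity}
\ell(t)=\sum_{j\ge1}\frac1j\Big(\frac12\|m_j(t)\|_{L_2}^2+\kappa\int_0^t\|\nabla m_j(r)\|_{L_2}^2\,\dd r\Big).
\end{equation}
On the other hand, $\|\partial m_1\|_{L_2}=\frac12\|\nabla m_1\|_{L_2}$ by Plancherel's theorem, so
\[
\ell'=-\re\int b\,\overline{\partial m_1}\,\dd x\le\tfrac12\|b\|_{L_2}\|\nabla m_1\|_{L_2}.
\]
Integrating in time and using \eqref{identity} gives $\ell(t)\le\frac12\|b\|_{L_2}\sqrt{t\,\ell(t)/\kappa}$. Thus $\ell(t)\le t\|b\|_{L_2}^2/(4\kappa)$.
\end{proof}

\subsection{Optimality}
By a linear change of time we may take $\sigma=1$. Let $\xi_1,\dots,\xi_4$ be the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(-1,1)$, let $n_l:=\xi_l/|\xi_l|$, and let $n_l^\perp$ be the rotation of $n_l$ by a right angle. For $N\in\mathbb N$ put
\[
u(y):=\sum_{l=1}^4n_l^\perp\cos(\xi_l\cdot y),\qquad b_N(x):=u(Nx).
\]
Then $\dv b_N=0$ and $\int_{\T^2}|b_N|^2=2$. Since $\sum_l(n_l\cdot v)^2=2|v|^2$, we also have $\|b_N\|_\infty^2\le8$. The following lemma is proved by the perturbed test function method of homogenization theory.

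\begin{lemma}\label{shear}
Let $\alpha\in\{0,\frac12\}$ and $b(x)=-\alpha x+b_N(x)$. There is an absolute constant $C$ such that, for all $x$, $t$, $N$ and all unit vectors $v$,
\[
\E\log|J_t(x)v|\ge(1-\alpha)t-CN^{-1}(1+t)(1+\alpha|x|^2).
\]
\end{lemma}

\begin{proof}
Put $D_l:=(n_l\cdot v)\,n_l^\perp\cdot\nabla_v$ and
\[
\mathcal D:=u(y)\cdot\nabla_y-\sum_l|\xi_l|\sin(\xi_l\cdot y)D_l .
\]
With $y=Nx$, the generator of $(X_t,J_tv)$ is
\[
\mathcal L=\tfrac12N^2\Delta_y+N\mathcal D-\alpha x\cdot\nabla_x-\alpha v\cdot\nabla_v .
\]
For a function $F=F(v)$ put $F_1:=-2\sum_l|\xi_l|^{-1}\sin(\xi_l\cdot y)D_lF$. Then $\frac12\Delta_yF_1+\mathcal DF=0$, and the mean of $\mathcal DF_1$ over $y\in\T^2$ is $\sum_lD_l^2F$.

Take $F=\log|v|$ and let $\phi_l$ be the angle from $n_l$ to $v$. The four angles are spaced by $\pi/4$, so
\[
\sum_lD_l^2F=\sum_l\cos^2\phi_l\cos2\phi_l=\sum_l\big(\tfrac14+\tfrac12\cos2\phi_l+\tfrac14\cos4\phi_l\big)=1 .
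\]
Hence the equations $\frac12\Delta_yF_2=1-\mathcal DF_1$ and $\frac12\Delta_yF_3=\nabla_yF_1$ have periodic solutions of mean zero. The functions $F_1,F_2,F_3$ are smooth and homogeneous of degree zero in $v\ne0$. For
\[
\Psi(x,v):=\log|v|+N^{-1}F_1(Nx,v)+N^{-2}\big(F_2(Nx,v)+\alpha x\cdot F_3(Nx,v)\big)
\]
these equations give $\mathcal L\Psi=1-\alpha+O(N^{-1}(1+\alpha|x|^2))$. The claim follows from It\^o's formula and the bound $\alpha\E|X_t|^2\le C(1+\alpha|x|^2)$.
\end{proof}

For $\alpha=0$ the lemma gives $\lambda_1\ge1-C/N$, while $\frac12\int|b_N|^2=1$. This completes the proof of Theorem \ref{main2}.

\begin{remark}\label{sharpweight}
Let $\alpha=0$ and $\gamma<2$, and take $F=|v|^2$ in the proof above. Then $\sum_lD_l^2F=4F$, so we can solve $\frac12\Delta_yF_2=(4-2\gamma)F-\mathcal DF_1+\gamma|u|^2F$. The function $\Psi=F+N^{-1}F_1+N^{-2}F_2$ equals $(1+O(1/N))|v|^2$ and satisfies
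\[
(\mathcal L-\gamma|u|^2)\Psi=\big(4-2\gamma+O(1/N)\big)\Psi .
\]
For large $N$, the expectation of $|J_tv|^2\exp(-\gamma\int_0^t|b_N(X_r)|^2\dd r)$ therefore grows exponentially. Since $\det J_t=1$, we have $\mathcal V(J_t)\ge\frac14\|J_t\|^2$. Adding driftless coordinates, we see that \eqref{vol1} fails on $\T^d$ for every $d\ge2$ if $2/\sigma^2$ is replaced by a smaller constant.
\end{remark}

\section{Dimension of random attractors and synchronization}\label{s6}
In this section $X$ solves \eqref{sdea}. Constants $C$ may depend on all the data, including $d$. They do not affect the exponential rates.

\begin{lemma}\label{exist}
Equation \eqref{sdea} generates an RDS with a connected attractor. For all $T>0$, $m\ge1$ and $\gamma>0$ we have, uniformly in $x$ and $t\le T$,
\begin{equation}\label{apriori}
\E e^{\gamma\int_0^T|c(X_r(x))|^2\dd r}\le C,\qquad\E\|J_t(x)\|^m\le C,\qquad\E|X_t(x)-e^{-tA}x|^m\le Ct^{m/2}.
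\end{equation}
The map $x\mapsto X_t(x)\in L_m(\Omega)$ is continuously differentiable with derivative $J_t$.
\end{lemma}

\begin{proof}
The process $e^{tA}X_t$ has drift $e^{tA}c(e^{-tA}\,\cdot)$ and diffusion matrix $\sigma e^{tA}$. So Theorem \ref{known} applies on $[0,T]$. It gives the first bound in \eqref{apriori} and $\E|X_t(x)-X_t(y)|^m\le C|x-y|^m$. Proposition \ref{deriv} and uniform integrability then give the second bound and the differentiability. The third bound follows from the first by variation of constants.

Let $\phi_{s,t}(x)$ be the solution started from $x$ at time $s$. By these bounds and the Markov property, $(s,t,x)\mapsto\phi_{s,t}(x)$ is locally $\frac12$-H\"older continuous in every $L_m(\Omega)$. Kolmogorov's theorem and pathwise uniqueness give a jointly continuous flow. An autonomous SDE which has a continuous global flow generates an RDS $\varphi$ \cite[Theorem 3.2]{LSV}.

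By Kolmogorov's theorem again, the supremum of $|X_1(x)-e^{-A}x|$ over a unit cube has moments of all orders, uniformly in the cube. Fix $q\in(e^{-\alpha_1},1)$. Summing over the lattice cubes shows that $\eta:=\sup_x(|X_1(x)|-q|x|)$ is integrable. By iteration,
\[
|\varphi_n(\theta_{-n}\omega,x)|\le q^n|x|+R(\omega),\qquad R(\omega):=\sum_{j\ge1}q^{j-1}\eta(\theta_{-j}\omega)<\infty\quad\text{a.s.}
\]
For a bounded set $B$, the variable $\sup\{|\phi_{s,1}(x)|:s\in[0,1],\,x\in B\}$ is integrable. Its shift by $\theta_{-n-1}$, multiplied by $q^n$, thus tends to zero almost surely. Hence $B_{R(\omega)+1}$ absorbs bounded sets in continuous time, and an attractor $\cA$ exists by \cite[Theorem 3.11]{CF}.

Choose $r$ with $\PP(\cA\subset B_r)>0$. By ergodicity, $\cA(\theta_{-n}\omega)\subset B_r$ for infinitely many $n$. Along these $n$, the connected compact sets $\varphi_n(\theta_{-n}\omega,B_r)$ contain $\cA(\omega)$ and converge to it in the Hausdorff metric. So $\cA(\omega)$ is connected.
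\end{proof}

Let $Z$ be the Ornstein--Uhlenbeck process which solves \eqref{sdea} with $c=0$ and $Z_0=x$. Put
\[
M:=\sigma^{-1}\int_0^1c(Z_r)\cdot\dd W_r,\qquad S:=\sigma^{-2}\int_0^1|c(Z_r)|^2\dd r .
\]
The Gaussian density of $Z_r$ and H\"older's inequality give
\begin{equation}\label{OU}
\sup_x\E|c(Z_r)|^2\le Cr^{-d/p}\|c\|_{\tilde L_p}^2,\qquad0<r\le1 .
\end{equation}
For $\sigma\ge1$ the constant can be taken independent of $\sigma$, because increasing $\sigma$ only adds an independent Gaussian vector to $Z_r$. By Khasminskii's lemma, $S$ has all exponential moments, uniformly in $x$. On $[0,1]$, the law of $X$ is that of $Z$ under the density $e^{M-S/2}$, and the second moment of this density is at most $(\E e^{6S})^{1/2}$.

\begin{lemma}\label{point}
For all $\Theta'>\Theta$ and $s\in[0,d]$ there is $C$ such that
\[
\sup_x\E\,\Pi_s(J_t(x))\le Ce^{(\Theta'-\tr_sA)t/2},\qquad t\ge0 .
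\]
\end{lemma}

\begin{proof}
By \eqref{interp} and H\"older's inequality it suffices to treat integers $s=k$. Let $U_t(x)$ be the expectation in \eqref{vol2}. The Cauchy--Schwarz inequality and the definition of $\Theta$ give $(\E\,\Pi_k(J_t(y)))^2\le Ce^{\Theta't}U_t(y)$ for all $y$. By the chain rule, the Markov property and \eqref{apriori},
\[
\E\,\Pi_k(J_{1+t}(x))\le Ce^{\Theta't/2}\big(\E\,U_t(X_1(x))\big)^{1/2}.
\]
The law of $Z_1$ is Gaussian with mean $z=e^{-A}x$ and covariance $\kappa A^{-1}(I-e^{-2A})$. Its density with respect to $\gamma_z$ is bounded uniformly in $x$. Girsanov's theorem and \eqref{vol2} now give
\[
\E\,U_t(X_1(x))\le C\big(\E\,U_t(Z_1)^2\big)^{1/2}\le C\|U_t\|_{L_2(\gamma_z)}\le Ce^{-t\tr_kA}.
\]
Times less than one are covered by \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Existence and connectedness were shown in Lemma \ref{exist}.

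1. Let $\tr_sA>\Theta$. By Lemmas \ref{exist} and \ref{point}, the map $\psi=X_T$ satisfies the assumptions of Theorem \ref{cover} when $T$ is large, with $q=e^{-\alpha_1T}$. By invariance,
\[
\cA(\omega)\subset\varphi_{nT}(\theta_{-nT}\omega,B_n)
\]
with probability at least $\PP(\cA\subset B_n)$, which tends to one. The map on the right is a composition of $n$ independent copies of $\psi$. Hence $\mathcal H^s_\infty(\cA)=0$ almost surely, and $\dim_H\cA\le s$. The second assertion follows from $\tr_sA\ge s\alpha_1$.

2. If $\Theta<\alpha_1$, then $\cA$ is a connected set of Hausdorff dimension less than one, so it is a point. Further,
\[
\E|X_t(x)-X_t(y)|\le|x-y|\sup_z\E\|J_t(z)\|
\]
and $\|J\|\le\Pi_1(J)$. Apply Lemma \ref{point} with $s=1$.

3. By submultiplicativity, Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
e^\Theta\le\sup_x\E\big[e^{M-S}e^{5S}\big]\le\sup_x\big(\E e^{10S}\big)^{1/2}.
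\]
By \eqref{OU} and Khasminskii's lemma, the right side is at most $(1-C\sigma^{-2}\|c\|_{\tilde L_p}^2)^{-1/2}$ for large $\sigma$, with $C$ independent of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
\emph{Step 1. A planar equation without synchronization.} Take $d=2$, $\sigma=1$, $A=\frac12I$ and $c=b_N$. The moments $\E|X_n(0)|^2$ are bounded uniformly in $n$ and $N$. So we can fix $N$ so large that the lower bound of Lemma \ref{shear}, with $t=1$ and $x=X_n(0)$, has expectation at least $\frac14$ for all $n$.

Fix $y\ne0$ and put $D_n:=X_n(y)-X_n(0)$. Since the noise cancels and $c$ is bounded, $|D_n|$ is bounded by a constant. The time-one map is bi-Lipschitz and has bounded second derivatives, with deterministic constants. Taylor's formula and the Markov property give
\[
\E\log|D_{n+1}|-\E\log|D_n|\ge\tfrac14-C\,\E|D_n| .
\]
If synchronization held, then $D_n\to0$ in probability and hence in mean. The last inequality would then force $\E\log|D_n|\to\infty$, which is impossible. The event that $\cA$ is a point is shift invariant up to a null set, so it has probability zero. Therefore $\cA$ is almost surely a connected set with more than one point.

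\emph{Step 2. Products.} Let $n$ be the integer on the right side of the asserted inequality. Take $n$ independent copies of the planar equation, and let $c$ vanish in the other $d-2n$ coordinates. Then $\|c\|_\infty^2\le8n$. The attractor is the product of the attractors of the factors. It has an orthogonal projection which contains an $n$-dimensional cube, so its dimension is at least $n$. Finally, the process $\sigma(2\alpha)^{-1/2}X_{2\alpha t}$ solves \eqref{sdea} with $A=\alpha I$, noise intensity $\sigma$, and a smooth perturbation whose squared supremum is at most $16n\alpha\sigma^2\le M^2$.
\end{proof}

\appendix
\section{Smooth approximation of the derivative}\label{app}
The arguments here are standard applications of Zvonkin's transformation \cite{Zv}. Let $b,\Sigma$ satisfy (M) and be periodic with respect to a cubic lattice. All function spaces refer to the corresponding torus. Let $b_n,\Sigma_n$ be mollifications, with $n$ so large that they are uniformly elliptic. Denote the corresponding solutions by $X^n$ and put $J^n:=\nabla X^n$.

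\begin{proposition}\label{approx}
For each $x$ there is a continuous adapted matrix process $J(x)$ with positive determinant such that, whenever $x_n\to x$ and $T>0$,
\[
\big(X^n(x_n),J^n(x_n)\big)\to\big(X(x),J(x)\big)\quad\text{uniformly on $[0,T]$, in probability.}
\]
Moreover $\sup_{n,x}\E\sup_{t\le T}\|J^n_t(x)\|^2<\infty$. If $f_n\to f$ in $L_p$, then
\begin{equation}\label{occ}
\int_0^T|f_n(X^n_t(x_n))-f(X_t(x))|^2\,\dd t\to0\quad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
We write $n=\infty$, or omit the index, for the original coefficients. Let $\mathcal L_n$ be the generator of $X^n$. We use the elliptic estimates of \cite[Theorem A.3]{LS}: for $r\in(d/2,p]$ and all large $\lambda$, the equation $\lambda v-\mathcal L_nv=f$ has a unique solution in $W^{2,r}$, and uniformly in $n\le\infty$,
\[
\|v\|_{W^{2,r}}+\lambda^{1-\frac d{2r}}\|v\|_\infty\le C\|f\|_{L_r},\qquad\lambda^{\frac12-\frac d{2p}}\|\nabla v\|_\infty\le C\|f\|_{L_p}.
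\]
With $r=p/2$ and $\lambda=1/t$, the generalized It\^o formula gives, for small $t$,
\begin{equation}\label{kry}
\sup_{n,x}\E\int_0^t|f(X^n_s(x))|^2\dd s\le Ct^{1-d/p}\|f\|_{L_p}^2 .
\end{equation}
By Khasminskii's lemma, such integrals over $[0,T]$ have all exponential moments, uniformly in $n$, $x$ and for $f$ in bounded subsets of $L_p$.

Fix $\lambda$ so large that the solutions of $\lambda u_n-\mathcal L_nu_n=b_n$ satisfy $\|\nabla u_n\|\le\frac12$ everywhere. Since
\[
(\lambda-\mathcal L_n)(u_n-u)=b_n-b+(\mathcal L_n-\mathcal L)u\to0\quad\text{in }L_p,
\]
we have $u_n\to u$ in $W^{2,p}$, and hence in $C^1$. Put $\Phi_n:=\mathrm{id}+u_n$ and $S_n:=\nabla\Phi_n\,\Sigma_n$. Then $S_n\to S$ in $W^{1,p}$ and uniformly, and
\begin{equation}\label{zv}
\dd\Phi_n(X^n)=\lambda u_n(X^n)\,\dd t+S_n(X^n)\,\dd W .
\end{equation}

Let $D:=\Phi_n(X^n(x_n))-\Phi(X(x))$ and $\epsilon_n:=\|u_n-u\|_\infty+\|S_n-S\|_\infty$. Then $|X^n-X|\le2|D|+2\epsilon_n$. By the maximal function inequality for $S$ \cite[Lemma 2.1]{XXZZ}, there is $g\in L_p$, $g\ge1$, such that both coefficients of $\dd D$ are bounded by $(|D|+\epsilon_n)(g(X^n)+g(X))$. Consequently
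\[
(|D_t|^2+\epsilon_n^2)\exp\Big(-C\int_0^t\big(g(X^n_s)^2+g(X_s)^2\big)\dd s\Big)
\]
is a nonnegative supermartingale whose initial value tends to zero. The maximal inequality and \eqref{kry} show that $X^n(x_n)\to X(x)$. To obtain \eqref{occ}, approximate $f$ in $L_p$ by continuous functions and use \eqref{kry}.

Differentiating \eqref{zv} shows that $Y^n:=\nabla\Phi_n(X^n)J^n$ solves
\begin{equation}\label{lin}
\dd Y^n=B^0_n(X^n)Y^n\,\dd t+\sum_{l=1}^dB_n^l(X^n)Y^n\,\dd W^l,\qquad Y^n_0=\nabla\Phi_n(x_n).
\end{equation}
Here $B_n^0:=\lambda\nabla u_n(\nabla\Phi_n)^{-1}$ and $B_n^l:=\nabla S_n^l(\nabla\Phi_n)^{-1}$, where $S_n^l$ is the $l$-th column of $S_n$. These coefficients converge in $L_p$. Let $Y$ solve \eqref{lin} with $n=\infty$, and define $J:=\nabla\Phi(X)^{-1}Y$. As a fundamental solution of a linear equation with continuous integrators, $Y$ stays invertible, so $\det J>0$. By \eqref{occ}, the coefficient processes in \eqref{lin} converge in $L_2(0,T)$ in probability. Stopping and Gronwall's lemma give $Y^n\to Y$, and hence $J^n\to J$.

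Finally, $|Y_t^n|^8\exp(-C\int_0^t(1+\sum_l|B_n^l(X_s^n)|^2)\dd s)$ is a nonnegative supermartingale. Its supremum has a bounded moment of order $\frac12$. The Cauchy--Schwarz inequality and the exponential moments above give the stated bound on $J^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deriv}]
First let the coefficients be periodic. By Proposition \ref{approx}, $J^n(x_n)\to J(x)$ in $L_1(\Omega;C[0,T])$ whenever $x_n\to x$. So $x\mapsto J(x)$ is continuous in this space and the convergence is locally uniform. Passing to the limit from the smooth case,
\[
X(x+hv)-X(x)=\int_0^hJ(x+rv)v\,\dd r,
\]
which gives the differentiability. The chain rule follows from uniqueness for \eqref{lin}.

For general coefficients, extend their restriction to an open cube $Q$ periodically by reflection. The two solutions agree until they leave $Q$. On the event that the path from $x$ stays in $Q$ up to time $t$, the path from $x+hv$ does so as well, apart from an event whose probability tends to zero with $h$. So on this event the derivative of the periodic solution is also that of the original one. Let $Q\uparrow\R^d$.
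\end{proof}

\end{document}
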